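\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Automorphism invariance for multicontractions]{A short proof of automorphism invariance for multicontractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\Fock}{\mathfrak F_n}
\newcommand{\lfr}{\mathfrak l}
\newcommand{\Lfr}{\mathfrak L}
\newcommand{\jfr}{\mathfrak j}
\newcommand{\Jfr}{\mathfrak J}
\newcommand{\vac}{e_\emptyset}

\begin{document}

\begin{abstract}
Benhida and Timotin have shown how the Poisson kernel and the characteristic
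function of a row contraction transform under Voiculescu's automorphisms. We
give a short algebraic proof of their theorem. The rule for the Poisson kernel
is checked on basis vectors, and the rule for the characteristic function is
deduced from it. The constrained case is included.
\end{abstract}

\maketitle

\section{Introduction}

In the Sz.-Nagy--Foias theory, applying a M\"obius map to a contraction
amounts to a change of variable in its characteristic function
\cite[Section~VI.1]{SNF}. Popescu has extended much of this theory to row
contractions, or \emph{multicontractions}. He attaches to each of them a
\emph{characteristic function} $\Theta_T$ and a \emph{Poisson kernel} $K_T$
\cite{P1,P3}, as well as \emph{constrained} versions of both \cite{P4}. The
place of the M\"obius group is taken by $U(1,n)$, which acts on the Fock space
through unitaries constructed by Voiculescu \cite{V} (see also \cite{DP}).

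The transformation rules for $\Theta_T$ and $K_T$ under this action are the
main results of Benhida and Timotin in \cite[Theorems~5.1 and~6.2]{BT}. Their
proof combines Redheffer products, a structure lemma for unitary operator
matrices, a lemma stating that Voiculescu's unitaries commute with the flip of
the Fock space, and a passage to radial limits. Commuting multicontractions
had been considered in \cite{BT0} and in \cite{BES}; the kernel computation in
the latter paper gives a weak form of coincidence. Later Popescu studied the
automorphisms as free holomorphic maps \cite{P5}, and composed them with
characteristic functions in order to describe homogeneous multicontractions
\cite[Section~3]{P6}. For a single contraction there is also an approach
through unitary dilations~\cite{BHM}.

The aim of this note is to obtain the two theorems of \cite{BT}, in full
generality, directly from the definitions. Sections~\ref{se:prelim}
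to~\ref{se:multi} contain these definitions and two elementary lemmas. The
transformation rules are Theorems~\ref{th:main} and~\ref{th:constr}, in
Sections~\ref{se:rules} and~\ref{se:constr}.

The idea is that the characteristic function measures the failure of the
Poisson kernel to intertwine $T$ with the left creation operators $L$:
\[
\Theta_T(\vac\otimes D_Th)=(LK_T-K_TT)h .
\]
In homogeneous coordinates the right hand side is a product of a row, the
operator $K_T$, and a column. An automorphism is then a scalar matrix, which
passes through the Poisson kernel from the row to the column. Hence the rule
for $K_T$, itself a one line verification, implies the rule for $\Theta_T$.
We never substitute an automorphism into the characteristic function, so we
need neither boundary values nor the action of the automorphisms on the right
creation operators. None of the four tools of \cite{BT} listed above is used,
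and neither is dilation theory. The two lemmas are essentially known, and
their sources are given below; what we contribute is this way of combining
them.

\section{Preliminaries}\label{se:prelim}

\subsection{The Fock space}
Fix $n\ge1$. The Fock space $\Fock$ has an orthonormal basis $(e_w)$ indexed
by the words in the letters $1,\dots,n$, the empty word $\emptyset$ included.
The left and right creation operators are $L_ie_w=e_{iw}$ and $R_ie_w=e_{wi}$.
The norm closed and the weakly closed unital algebras generated by
$L_1,\dots,L_n$ are $\lfr_n$ and $\Lfr_n$.

For an operator $f$ on $\Fock$ and a Hilbert space $\EE$, we write $f$ also
for $f\otimes I_\EE$. A bounded operator
$M:\Fock\otimes\EE\to\Fock\otimes\EE_*$ is \emph{multianalytic} if
$ML_i=L_iM$ for all~$i$.

\subsection{Rows and columns}
An $n$-tuple $T$ of operators on a Hilbert space $\HH$ is viewed as a row
$T:\HH^n\to\HH$. We put $T_w=T_{i_1}\cdots T_{i_k}$ for $w=i_1\cdots i_k$,
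with $T_\emptyset=I$ and $T_w^*=(T_w)^*$. The tuple is a
\emph{multicontraction} if $\|T\|\le1$; an example is $L=(L_1,\dots,L_n)$.
The defect operators $D_T=(I-T^*T)^{1/2}$ and $D_{T^*}=(I-TT^*)^{1/2}$ then
satisfy $TD_T=D_{T^*}T$. The closures of their ranges are $\DD_T\subset\HH^n$
and $\DD_{T^*}\subset\HH$.

As homogeneous coordinates of a tuple $T$ we use
\[
p(T)=\begin{pmatrix}-I&T\end{pmatrix}:\HH^{1+n}\to\HH,\qquad
q(T)=\begin{pmatrix}T\\ I\end{pmatrix}:\HH^n\to\HH^{1+n}.
\]
Thus $q(T)$ is a bijection of $\HH^n$ onto $\ker p(T)$. With
$J=\left(\begin{smallmatrix}-1&0\\0&I_n\end{smallmatrix}\right)$ we have
\begin{equation}\label{eq:J}
I-TT^*=-p(T)Jp(T)^*,\qquad I-T^*T=q(T)^*Jq(T).
\end{equation}

Here and below, scalar matrices act on columns of vectors in the usual way,
while an operator $K:\HH\to\HH'$ acts on such columns entry by entry.
\emph{These two actions commute.}

\section{Automorphisms}\label{se:auto}

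\subsection{The action on multicontractions}
The group $U(1,n)$ consists of the scalar matrices $X$ with $X^*JX=J$, or
equivalently $XJX^*=J$. Fix such a matrix
$X=\left(\begin{smallmatrix}x&y\\ z^t&X'\end{smallmatrix}\right)$, where $y$
and $z$ are rows of length $n$. For a multicontraction $S$ put
\begin{equation}\label{eq:Phi}
a(S)=xI-\sum_i z_iS_i,\qquad \Phi_X(S)=a(S)^{-1}(SX'-y).
\end{equation}
The inverse exists as a Neumann series, because $|x|^2=1+\|z\|^2$. In
homogeneous coordinates \eqref{eq:Phi} reads
\begin{equation}\label{eq:row}
p(S)X=a(S)\,p(\Phi_X(S)).
\end{equation}
It is clear from \eqref{eq:Phi} that an operator which intertwines two
multicontractions $S$ and $S'$ also intertwines $a(S)^{-1}$ with $a(S')^{-1}$,
and $\Phi_X(S)$ with $\Phi_X(S')$.

The next lemma is the familiar description of a linear fractional map by its
action on graphs (see \cite{KS}). Unitaries of the form \eqref{eq:Z} are also
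used in \cite{SNF,BES,BT}.

\begin{lemma}\label{le:graph}
Let $S$ be a multicontraction, $T=\Phi_X(S)$, and $a=a(S)$. Then $T$ is a
multicontraction and $S=\Phi_{X^{-1}}(T)$. There is an invertible operator $b$
on $\HH^n$ with
\begin{equation}\label{eq:col}
Xq(T)=q(S)b,
\end{equation}
and there are unitaries $Z:\DD_S\to\DD_T$ and $Z_*:\DD_{S^*}\to\DD_{T^*}$ with
\begin{equation}\label{eq:Z}
ZD_Sb=D_T,\qquad Z_*D_{S^*}=D_{T^*}a^*.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:row}, $X$ maps $\ker p(T)$ bijectively onto $\ker p(S)$. This
gives \eqref{eq:col} with $b$ invertible. From \eqref{eq:J}, \eqref{eq:row},
\eqref{eq:col} and $XJX^*=J=X^*JX$ we get
\begin{equation}\label{eq:defects}
I-SS^*=a(I-TT^*)a^*,\qquad I-T^*T=b^*(I-S^*S)b.
\end{equation}
So $T$ is a multicontraction and \eqref{eq:Z} defines isometries. They are
unitaries between the defect spaces since $a$ and $b$ are invertible. Finally,
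comparing $p(T)X^{-1}=a^{-1}p(S)$ with \eqref{eq:row}, written for $X^{-1}$
and $T$, gives $S=\Phi_{X^{-1}}(T)$.
\end{proof}

Thus $\Phi_X$ permutes the multicontractions on $\HH$, and
$\Phi_X^{-1}=\Phi_{X^{-1}}$.

\subsection{The action on the Fock space}
Write $V=\Phi_X(L)$. Voiculescu's unitary $U_X$ on $\Fock$ \cite{V,DP} is
determined by
\begin{equation}\label{eq:U}
U_X\vac=a(L)^{-1}\vac,\qquad U_XL_i=V_iU_X\quad(1\le i\le n).
\end{equation}
The corresponding automorphism of $\lfr_n$ and of $\Lfr_n$ is
$\Phi_X(f)=U_XfU_X^*$.

\begin{remark}
The existence of $U_X$ is presupposed by the theorem we are going to prove,
but it also follows from \eqref{eq:defects}. Take $S=L$ and
$\xi=a(L)^{-1}\vac$ to obtain $V^*V=I$ and
$I-VV^*=\langle\,\cdot\,,\xi\rangle\xi$. The vectors $V_w\xi$ are therefore
orthonormal. Their closed span is invariant under $V$, hence under
$L=\Phi_{X^{-1}}(V)$. It then contains $a(L)\xi=\vac$, and so equals $\Fock$.
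Put $U_Xe_w=V_w\xi$.
\end{remark}

\section{The Poisson kernel and the characteristic function}\label{se:multi}

The following two contractions are due to Popescu \cite{P1,P3,P4}.

\begin{definition}
Let $T$ be a multicontraction on $\HH$.

(a) Its \emph{Poisson kernel} $K_T:\HH\to\Fock\otimes\DD_{T^*}$ is given by
$K_Th=\sum_we_w\otimes D_{T^*}T_w^*h$. Equivalently,
\begin{equation}\label{eq:K}
K_T^*(e_w\otimes d)=T_wD_{T^*}d,\qquad d\in\DD_{T^*}.
\end{equation}

(b) Its \emph{characteristic function} is the multianalytic operator
$\Theta_T:\Fock\otimes\DD_T\to\Fock\otimes\DD_{T^*}$ such that
\begin{equation}\label{eq:Theta}
\Theta_T(\vac\otimes d)=-\vac\otimes Td
+\sum_{i,w}e_{iw}\otimes D_{T^*}T_w^*(D_Td)_i,\qquad d\in\DD_T.
\end{equation}
\end{definition}

Formula \eqref{eq:Theta} lists the coefficients of the formal Fourier series
\[
-I\otimes T+(I\otimes D_{T^*})\Big(I-\sum_iR_i\otimes T_i^*\Big)^{-1}
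[R_1\otimes I,\dots,R_n\otimes I](I\otimes D_T)
\]
which defines $\Theta_T$ in \cite{BT}: expand the inverse as a geometric
series and apply each term to $\vac\otimes d$.

By \eqref{eq:K} we have $K_T^*L_i=T_iK_T^*$. The corresponding relation for
$K_T$ itself fails in general, and the error is the characteristic function.

\begin{lemma}\label{le:comm}
For every $h\in\HH^n$,
\begin{equation}\label{eq:comm}
\Theta_T(\vac\otimes D_Th)=LK_Th-K_TTh=p(L)\,K_T\,q(T)h.
\end{equation}
\end{lemma}

\begin{proof}
Sorting the nonempty words by their first letter gives
$K_Tk=\vac\otimes D_{T^*}k+LK_TT^*k$ for $k\in\HH$. The sum in
\eqref{eq:Theta} is $LK_TD_Td$. Taking $d=D_Th$ and $k=Th$, we find
\[
\Theta_T(\vac\otimes D_Th)=-\vac\otimes D_{T^*}Th+LK_T(I-T^*T)h
=LK_Th-K_TTh.\qedhere
\]
\end{proof}

For $n=1$ this is the identity
$\Theta_T(\lambda)D_T=D_{T^*}(I-\lambda T^*)^{-1}(\lambda I-T)$, on which the
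M\"obius computation in \cite[Section~VI.1]{SNF} rests. For general $n$ it is
implicit in the description of $\Theta_T$ by means of the isometric dilation;
see \cite{P1} and \cite[Section~4]{DG}.

\section{The transformation rules}\label{se:rules}

We can now prove \cite[Theorem~5.1]{BT}.

\begin{theorem}\label{th:main}
Let $T$ be any multicontraction, $X\in U(1,n)$, and $S=\Phi_X^{-1}(T)$. The
unitaries $Z:\DD_S\to\DD_T$ and $Z_*:\DD_{S^*}\to\DD_{T^*}$ of \eqref{eq:Z}
satisfy

{\rm(i)} $\Theta_S=(U_X\otimes Z_*^*)\,\Theta_T\,(U_X^*\otimes Z)$;

{\rm(ii)} $K_S=(U_X\otimes Z_*^*)\,K_T$.
\end{theorem}

\begin{proof}
Put $W=U_X\otimes Z_*^*$. We begin with (ii). The operator $K_S^*$ intertwines
$L$ with $S$, hence $a(L)^{-1}$ with $a(S)^{-1}$, and $V$ with $\Phi_X(S)=T$.
Let $d\in\DD_{T^*}$. Taking adjoints in \eqref{eq:Z} gives
$D_{S^*}Z_*^*d=a(S)D_{T^*}d$. So, by \eqref{eq:U} and \eqref{eq:K},
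\[
K_S^*W(e_w\otimes d)=K_S^*V_w\,a(L)^{-1}(\vac\otimes Z_*^*d)
=T_w\,a(S)^{-1}D_{S^*}Z_*^*d=T_wD_{T^*}d.
\]
Thus $K_S^*W=K_T^*$, which is (ii) because $W$ is unitary.

Now, for $h\in\HH^n$,
\begin{align*}
W\Theta_T(\vac\otimes D_Th)
&=W\,p(L)\,K_T\,q(T)h &&\text{by \eqref{eq:comm}}\\
&=p(V)\,K_S\,q(T)h &&\text{by \eqref{eq:U} and (ii)}\\
&=a(L)^{-1}p(L)\,XK_S\,q(T)h &&\text{by \eqref{eq:row}}\\
&=a(L)^{-1}p(L)\,K_S\,q(S)bh &&\text{by $XK_S=K_SX$ and \eqref{eq:col}}\\
&=a(L)^{-1}\Theta_S(\vac\otimes Z^*D_Th)
&&\text{by \eqref{eq:comm} and \eqref{eq:Z}.}
\end{align*}
Apply $V_w$ to both ends. On the left, $V_wW\Theta_T=W\Theta_TL_w$. On the
right, the multianalytic operator $\Theta_S$ commutes with $V_w\,a(L)^{-1}$,
and $V_w\,a(L)^{-1}\vac=U_Xe_w$. Therefore
\[
W\Theta_T(e_w\otimes D_Th)=\Theta_S(U_X\otimes Z^*)(e_w\otimes D_Th).
\]
The vectors $e_w\otimes D_Th$ span a dense subspace of $\Fock\otimes\DD_T$,
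and (i) follows.
\end{proof}

\section{Constrained multicontractions}\label{se:constr}

Constraints are expressed by Popescu's functional calculus \cite{P2}. For any
multicontraction $T$, the map $f\mapsto f(T)$ is the unique contractive unital
homomorphism on $\lfr_n$ that sends $L_i$ to $T_i$. Suppose $T$ is
\emph{completely noncoisometric} (c.n.c.), that is, no $h\ne0$ satisfies
$\sum_{|w|=k}\|T_w^*h\|^2=\|h\|^2$ for all $k$. The calculus then extends to
$\Lfr_n$: each $f\in\Lfr_n$ is the strong limit of its Abel means
$f_r\in\lfr_n$, and $f(T)$ is the strong limit of $f_r(T)$.

For a norm closed two-sided ideal $\jfr\subset\lfr_n$, one calls $T$
\emph{$\jfr$-constrained} if $f(T)=0$ for all $f\in\jfr$. When $T$ is c.n.c.,
the same definition applies to a weakly closed two-sided ideal
$\Jfr\subset\Lfr_n$. We first recover \cite[Proposition~6.1]{BT}.

\begin{proposition}\label{pr:constr}
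Let $S=\Phi_X^{-1}(T)$. If $T$ is $\jfr$-constrained, then $S$ is
$\Phi_X(\jfr)$-constrained. If $T$ is c.n.c.\ and $\Jfr$-constrained, then $S$
is c.n.c.\ and $\Phi_X(\Jfr)$-constrained.
\end{proposition}

\begin{proof}
We show that $(\Phi_X(f))(S)=f(T)$. On $\lfr_n$ both sides are continuous
unital homomorphisms, and by \eqref{eq:Phi} both send $L_i$ to $T_i$.

A telescoping sum gives
$\|K_Th\|^2=\|h\|^2-\inf_k\sum_{|w|=k}\|T_w^*h\|^2$. So $T$ is c.n.c.\ exactly
when $K_T^*$ has dense range, and $K_T^*=K_S^*W$ shows that $S$ is then
c.n.c.\ too. The relation $K_T^*f=f(T)K_T^*$, and its analogue for $S$, extend
from polynomials to $\Lfr_n$ by taking limits. Hence, for $f\in\Lfr_n$,
\[
(\Phi_X(f))(S)\,K_T^*=K_S^*\,\Phi_X(f)\,W=K_S^*Wf=f(T)K_T^*,
\]
and it remains to use the density of the range of $K_T^*$.
\end{proof}

Let $T$ be $\jfr$-constrained and let $\Jfr$ be the weak closure of $\jfr$;
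or let $T$ be c.n.c.\ and $\Jfr$-constrained. Denote by $P_\Jfr$ the
orthogonal projection onto $\NN_\Jfr=\Fock\ominus\overline{\Jfr\Fock}$. The
\emph{constrained Poisson kernel} and the \emph{constrained characteristic
function} of \cite{P4} are
\[
K_{\Jfr,T}=P_\Jfr K_T,\qquad
\Theta_{\Jfr,T}=P_\Jfr\Theta_T|_{\NN_\Jfr\otimes\DD_T}.
\]
The following statement contains \cite[Theorem~6.2]{BT}.

\begin{theorem}\label{th:constr}
With $S=\Phi_X^{-1}(T)$ and $\Jfr'=\Phi_X(\Jfr)$, we have
$U_X\NN_\Jfr=\NN_{\Jfr'}$ and
\[
\Theta_{\Jfr',S}=(U_X\otimes Z_*^*)\,\Theta_{\Jfr,T}\,(U_X^*\otimes Z),
\qquad K_{\Jfr',S}=(U_X\otimes Z_*^*)\,K_{\Jfr,T}.
\]
\end{theorem}

\begin{proof}
Since $\Jfr'\Fock=U_X\Jfr U_X^*\Fock=U_X\Jfr\Fock$, we have
$U_X\NN_\Jfr=\NN_{\Jfr'}$ and $P_{\Jfr'}U_X=U_XP_\Jfr$. Multiply both formulas
of Theorem~\ref{th:main} on the left by $P_{\Jfr'}$, and restrict the first
one to $\NN_{\Jfr'}\otimes\DD_S$.
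\end{proof}

Commuting multicontractions correspond to the commutator ideal, for which
$\Jfr'=\Jfr$. This is the case studied in \cite{BT0,BES}.

\end{document}
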